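\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def \Z{\mathbb{Z}}
\def \leq {\leqslant}
\def \geq {\geqslant}

\title{Decomposing graphs into trees of given maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a tree $T$ with $m$ edges, a \emph{$T$-decomposition} of a graph is a partition of its edges into copies of $T$. Let $\lambda(T)$ be the least edge-connectivity that guarantees a $T$-decomposition in graphs of large minimum degree whose size is divisible by $m$. Bensmail, Harutyunyan, Le and Thomass\'e conjectured that $\lambda(T)$ is bounded in terms of the maximum degree of $T$. This is false, and for trees of maximum degree $3$ the largest value of $\lambda(T)$ was only known to lie between $\Omega(\log m/\log\log m)$ and $O(m)$. In this paper we show that it has order $\log m$. More generally, for all $3 \leq \Delta \leq \ell$, the largest value of $\lambda(T)$ over trees with maximum degree at most $\Delta$ and at most $\ell$ leaves has order $\Delta\log(2\ell/\Delta)$.
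\end{abstract}

\section{Introduction}

Bar\'at and Thomassen \cite{BT} conjectured that, for each tree $T$ with $m$ edges, every sufficiently highly edge-connected graph of size divisible by $m$ decomposes into copies of $T$. This was proved by Bensmail, Harutyunyan, Le, Merker and Thomass\'e \cite{BHLMT}. A highly edge-connected graph has large minimum degree, so one can ask how much of the connectivity is really needed. Bensmail, Harutyunyan, Le and Thomass\'e \cite{BHLT} showed that for paths edge-connectivity $24$ is enough when the minimum degree is large, and Klimo\v{s}ov\'a and Thomass\'e \cite{KTpaths} reduced this to the optimal value $3$. It was conjectured in \cite{BHLT} that the connectivity needed for any tree is bounded in terms of its maximum degree. Klimo\v{s}ov\'a and Thomass\'e \cite{KTforests} disproved this, by a count which shows that complete binary trees need connectivity $\Omega(\log m/\log\log m)$. They proposed a bound in terms of the number of leaves instead \cite[Conjecture~5]{KTpaths}. The best general upper bound in the literature appears to be $O(m)$, due to Hasanvand \cite{HasTrees}. So, even for maximum degree $3$, the known bounds are exponentially far apart. Here we find the correct order of growth for every maximum degree.

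Graphs are simple, while multigraphs may have loops and parallel edges. Logarithms are to base $2$. A \emph{$T$-decomposition} of a graph is a partition of its edges into copies of $T$. For a tree $T$ with $m \geq 2$ edges, let $\lambda(T)$ be the least integer $\lambda$ such that every $\lambda$-edge-connected graph with sufficiently large minimum degree and size divisible by $m$ has a $T$-decomposition. We prove the following.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ with the following property. If $T$ is a tree with $m \geq 2$ edges, $\ell$ leaves and maximum degree $\Delta$, then every $C\Delta\log(2\ell/\Delta)$-edge-connected graph with minimum degree at least $Cm^4$ and size divisible by $m$ has a $T$-decomposition. Furthermore, for all integers $3 \leq \Delta \leq \ell$, there is a tree $T$ with maximum degree at most $\Delta$ and at most $\ell$ edges such that $\lambda(T)>\frac{1}{120}\Delta\log(2\ell/\Delta)$.
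\end{theorem}

Note that $\Delta'\log(2\ell'/\Delta') \leq 2\Delta\log(2\ell/\Delta)$ whenever $\Delta' \leq \Delta \leq \ell$ and $\ell' \leq \ell$. So, among trees of maximum degree at most $\Delta$, the largest value of $\lambda(T)$ has order $\Delta\log(2\ell/\Delta)$, whether $\ell$ bounds the number of leaves or the number of edges. Thus the conjecture in \cite{BHLT} fails by exactly a logarithmic factor. Since $\Delta\log(2\ell/\Delta) \leq 2\ell$, the theorem also contains the statement proposed in \cite{KTpaths}, and for bounded degrees it gives the much smaller bound $O(\log \ell)$. We have not tried to optimise the constants or the minimum degree.

Our method comes from the work of De Vas Gunasekara and Horsley \cite{DH} on completing partial star designs. They decide how many stars to centre at each vertex by rounding a fractional solution. They take the rounding to be minimal, use an exchange argument to bound its error on every set of vertices, and then realise it using a cut criterion of Tarsi \cite{Tarsi}. We perform one such rounding for each of a sequence of subtree sizes of $T$, much as one expands a number digit by digit, and we realise each digit on its own set of edges.

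The `furthermore' part of Theorem~\ref{T:main} is proved in Section~\ref{S:lower}. Section~\ref{S:strategy} describes our strategy and collects some tools. In Section~\ref{S:even} we show that a graph with large even degrees can absorb a few prescribed pieces of trees at each vertex, provided certain congruences hold. The roundings that solve these congruences are constructed in Section~\ref{S:rounding}, and in Section~\ref{S:realising} we use them to finish the proof. Section~\ref{S:conclusion} gives some open questions.

\section{Undecomposable graphs}\label{S:lower}

This section constructs the examples for Theorem~\ref{T:main}. We first set up notation that is needed in all later sections.

For a set $S$ of vertices of a multigraph $G$, let $d_G(S)$ be the number of edges with exactly one end in $S$, and let $e_G(S)$ be the number with both ends in $S$. For a function $f$ on vertices, $f(S)$ denotes $\sum_{v \in S}f(v)$. A multigraph with one vertex is regarded as $k$-edge-connected for all $k$.

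Throughout, $T$ is a tree with $m \geq 2$ edges, $y$ is a fixed leaf of $T$, and $x$ is its neighbour. Congruences are modulo $m$ unless stated otherwise. An \emph{arc} is an ordered pair $(s,t)$ of adjacent vertices of $T$. Its \emph{weight} $\omega(s,t)$ is the number of vertices in the component of $T-st$ that contains $t$. We have
\begin{equation}\label{E:weights}
\omega(s,t)+\omega(t,s)=m+1 \qquad\text{and}\qquad \sum_{t:\,st \in E(T)}\omega(s,t)=m.
\end{equation}
The weight $\omega(R)$ of a multiset $R$ of arcs is the sum of the weights of its members. We call $R$ \emph{balanced} if, for each $s \in V(T)$, all arcs of the form $(s,t)$ have the same multiplicity in $R$. By \eqref{E:weights}, a balanced multiset has weight congruent to $0$. Note that the single arc $(y,x)$ is balanced.

A \emph{labelling} of a multigraph gives the two ends of each edge opposite arcs $(s,t)$ and $(t,s)$. It is \emph{balanced} if the labels at each vertex form a balanced multiset. Its \emph{central function} $c$ is then defined by letting $c(v,s)$ be the common multiplicity of the arcs $(s,t)$ at $v$. A $T$-decomposition gives a balanced labelling: if an edge $uv$ plays the role of $st$ in its copy of $T$, with $u$ playing $s$, we label its end at $u$ with $(s,t)$. Balanced labellings are essentially the equitable colourings of Merker \cite{Merker}.

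\begin{lemma}\label{L:tightness}
For all integers $3 \leq \Delta \leq \ell$, there is a tree $T$ with maximum degree at most $\Delta$ and at most $\ell$ edges such that $\lambda(T)>\frac{1}{120}\Delta\log(2\ell/\Delta)$.
\end{lemma}

\begin{proof}
Given $T$, integers $\lambda \geq 1$ and $\rho$, and a large integer $N$, delete a matching of fewer than $m$ edges from $K_N$ to obtain a graph $Q$ with $|E(Q)|+\lambda \equiv \rho$. Form $G$ from $mN$ disjoint copies of $Q$ by adding a vertex $z$ joined to $\lambda$ vertices in each copy. Then $G$ is $\lambda$-edge-connected, has minimum degree at least $N-2$, and has size divisible by $m$. Suppose $G$ has a balanced labelling. Summing the weights of the labels at the vertices of one copy of $Q$ and using \eqref{E:weights}, we see that
\begin{equation}\label{E:blob}
\text{the labels at $z$ on the $\lambda$ edges to any one copy of $Q$ have total weight congruent to $\rho$.}
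\end{equation}
So $\lambda(T)>\lambda$ if this is impossible for some $\rho$.\smallskip

\noindent\textbf{Case 1.} Suppose $\ell<4\Delta$. Take $T=K_{1,\Delta}$, $\lambda=\Delta-2$ and $\rho=\Delta-1$. Every weight is congruent to $0$ or $1$, so \eqref{E:blob} is impossible. Hence $\lambda(T) \geq \Delta-1$, which suffices because $\log(2\ell/\Delta)<3$.\smallskip

\noindent\textbf{Case 2.} Suppose $\ell \geq 4\Delta$. Let $h=\lfloor\log(\ell/\Delta)\rfloor-1 \geq 1$, so that $\log(2\ell/\Delta)<h+3 \leq 4h$. Form $T$ from the complete binary tree $T_0$ of depth $h$ by attaching $\Delta-3$ new leaves to each vertex. Then $m=(\Delta-2)(2^{h+1}-1)-1$, and so $(\Delta-2)2^h \leq m \leq \ell$. It suffices to show that $\lambda(T)>\lambda$ where $\lambda=\lfloor\Delta h/30\rfloor$. Clearly $\lambda(T) \geq 1$, so we may assume $\lambda \geq 1$.

Call an arc \emph{heavy} if it comes from an edge of $T_0$. Heavy arcs have at most $2h$ different weights, and all other weights are congruent to $0$ or $1$. For each $s$, at most a fraction $3/\Delta$ of the arcs $(s,t)$ are heavy. As the labels at $z$ are balanced, there is a copy of $Q$ for which at most $3\lambda/\Delta \leq h/10$ of the labels in \eqref{E:blob} are heavy. Let $q=\lfloor h/10\rfloor$. The number of residues that can be the total weight of $\lambda$ arcs, at most $q$ of them heavy, is at most
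\[
\tbinom{2h+q}{q}(\lambda+1) \leq 8^q\left(\tfrac{9}{8}\right)^{2h+q}(\Delta-2)\left(1+\tfrac{h}{10}\right) \leq (\Delta-2)\,1.58^h\,1.1^h<m.
\]
So \eqref{E:blob} is impossible for some $\rho$.
\end{proof}

\section{Strategy and preliminary results}\label{S:strategy}

We now turn to the upper bound. Call a multiset of arcs \emph{rich} if it is balanced and contains every arc at least $16m^3$ times. Our first lemma shows that it is enough to find a labelling that is rich at every vertex.

Suppose a multigraph $G$ has a balanced labelling with central function $c$. For each $v \in V(G)$ and $s \in V(T)$, create $c(v,s)$ \emph{slots}. For each neighbour $t$ of $s$, choose a bijection from the ends at $v$ labelled $(s,t)$ to these slots. Each edge of $G$ now joins two slots, and the resulting graph on the slots is a covering of $T$. Since $T$ is a tree, each component is a copy of $T$. So $E(G)$ is partitioned into \emph{pseudo-copies} of $T$, meaning images of homomorphisms $T \rightarrow G$ that are injective on edges, and exactly $c(v,s)$ of them map $s$ to $v$. For bipartite graphs, a version of the next lemma with an exponential bound is proved in \cite{BHLMT}.

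\begin{lemma}\label{L:repair}
If a graph $G$ has a labelling that is rich at every vertex, then $G$ has a $T$-decomposition.
\end{lemma}

\begin{proof}
Choose the bijections above uniformly and independently. Fix a direction for each path of $T$. Consider a path $t_0\ldots t_r$ in $T$ with $r \geq 2$, a closed walk $v_0e_1v_1\ldots e_rv_r$ in $G$ in which each $e_i$ has label $(t_{i-1},t_i)$ at $v_{i-1}$, and a slot of $(v_i,t_i)$ for each $i \in \{1,\ldots,r-1\}$. The corresponding \emph{bad event} is that, for each such $i$, the ends of $e_i$ and $e_{i+1}$ at $v_i$ are both assigned to the chosen slot. It prescribes one value of each of $2(r-1)$ different bijections. If no bad event occurs, every pseudo-copy is a copy of $T$.

Say two bad events \emph{touch} if they involve the same end, or the same slot, in the same bijection. Let $A$ be a bad event and let $N$ be the event that none of some set of bad events not touching $A$ occurs. Let $A'$ be any prescription of slots for the ends involved in $A$. Interchanging at most two slots in each bijection maps $A \cap N$ injectively into $A' \cap N$, because every new assignment involves an end or a slot of $A$. The events $A'$ are equally likely and partition the probability space, so $\Pr(A \mid N) \leq \Pr(A)$. By the lopsided local lemma \cite{ES}, it now suffices to show that the bad events touching $A$, including $A$ itself, have total probability at most $\frac14$.

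Fix a path $t_0\ldots t_r$ and one edge $e_i$ of the walk. Summed over the choices of slots, the bad events for a given walk have probability $\prod_{h=1}^{r-1}c(v_h,t_h)^{-1}$. This is the probability of obtaining the walk by extending $e_i$ in both directions, choosing each edge uniformly from those with the correct label. As $G$ is simple, at most one choice of the last edge closes the walk. So the sum over all closed walks is at most $1/(16m^3)$. Each edge of $T$ lies in at most $m^2$ paths, and hence the bad events involving a given end have total probability at most $1/(16m)$. A bijection has as many slots as ends, so by the symmetry between slots the same bound holds for a given slot of a given bijection. As $A$ involves at most $2m$ ends and $2m$ slots, the result follows.
\end{proof}

We will construct the labelling in two stages. First we label a set of edges chosen so that the unlabelled edges form a graph with large even degrees, and so that the labels at each vertex are balanced apart from $O(m)$ arcs. We show in Section~\ref{S:even} that the labelling can then be finished provided the weight at each vertex lies in a prescribed residue class. The main task is to achieve these residues using little edge-connectivity.

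We use several classical results, all of which can be found in \cite{Schrijver}. One is the consequence of K\H{o}nig's theorem that, for any $r$, a bipartite multigraph decomposes into $r$ spanning subgraphs in each of which each vertex $v$ has degree $\lfloor\deg(v)/r\rfloor$ or $\lceil\deg(v)/r\rceil$. For a function $g$ on some of the edges of an oriented multigraph, let $\partial g(v)$ be the sum of $g$ over edges leaving $v$ minus its sum over edges entering $v$. The following form of Hoffman's circulation theorem plays the role that Tarsi's criterion plays in \cite{DH}.

\begin{lemma}\label{L:realisation}
Let $F$ be an oriented multigraph, let $w$ be a positive integer, and let $p:V(F) \rightarrow \Z$. There is a function $g:E(F) \rightarrow \{0,\ldots,w\}$ with $\partial g=p$ if and only if $|p(S)-\frac{w}{2}\partial\mathbf{1}(S)| \leq \frac{w}{2}d_F(S)$ for every $S \subseteq V(F)$.
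\end{lemma}

The next result is a restatement of the theorem on orientations with prescribed out-degrees modulo $q$, due to Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} (see \cite{HasMod} for even $q$). Jafari \cite{Jafari} has recently replaced $3q$ with $2q$; see also \cite{Naserasr}.

\begin{theorem}[\cite{HasMod,LTWZ}]\label{T:modular}
Let $q$ be a positive integer, let $F$ be an oriented loopless $3q$-edge-connected multigraph, and let $\beta:V(F) \rightarrow \Z$ satisfy $\beta(V(F)) \equiv 0 \pmod q$. There is a function $g:E(F) \rightarrow \{0,1\}$ such that $\partial g(v) \equiv \beta(v) \pmod q$ for each vertex $v$.
\end{theorem}

We also need spanning trees that leave many edges unused at each vertex. Similar lemmas appear in \cite{HasTrees,KTforests}.

\begin{lemma}\label{L:trees}
Let $k$ and $r$ be positive integers and let $G$ be a loopless $2rk$-edge-connected multigraph. Then $G$ has an oriented subgraph $U$ with in-degrees at most $rk$ which contains $k$ edge-disjoint spanning trees of $G$ whose union $A$ satisfies $\deg^+_A(v) \leq \lceil\deg^+_U(v)/r\rceil$ for each vertex $v$.
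\end{lemma}

\begin{proof}
By the theorem of Nash-Williams and Tutte, $G$ has $rk$ edge-disjoint spanning trees. Orient each away from a root and let $U$ be their union. The constant vector $1/r$ on $E(U)$ is an average of bases of the matroid whose bases are the unions of $k$ edge-disjoint spanning trees. It also lies in the independent set polytope of the partition matroid that allows $\lceil\deg^+_U(v)/r\rceil$ edges leaving each $v$. By Edmonds' matroid intersection theorem, some basis of the first matroid is independent in the second.
\end{proof}

\section{Even graphs}\label{S:even}

In this section we show how to finish a labelling. We treat highly connected bipartite multigraphs first, then all highly connected multigraphs, and finally multigraphs with even degrees and no connectivity at all. The first two steps follow the approach of \cite{BG,Merker,Thomassen}. We give proofs because we need multigraphs and lower bounds on the central function.

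\begin{lemma}\label{L:bipartite}
Let $B$ be a bipartite multigraph of size divisible by $m$ and let $D>0$. Suppose $B$ has edge-disjoint spanning subgraphs $Q_1$, $Q_2$ and $Q_3$ such that $Q_1$ and $Q_2$ are $6m^2$-edge-connected with minimum degree at least $D$, and $Q_3$ is $3m$-edge-connected. Then $B$ has a balanced labelling whose central function is at least $D/(2m)$ everywhere.
\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be the parts of $B$. Add all remaining edges to $Q_3$ and orient $Q_3$ from $V_1$ to $V_2$. Apply Theorem~\ref{T:modular} to $Q_3$ with $q=m$, taking $\beta=-\deg_{Q_1}$ on $V_1$ and $\beta=-\deg_{Q_2}-\deg_{Q_3}$ on $V_2$. Form $B_1$ by adding to $Q_1$ the edges with $g=1$, and $B_2$ by adding to $Q_2$ those with $g=0$. For $i \in \{1,2\}$, each vertex in $V_i$ has degree divisible by $m$ in $B_i$.

Consider $B_1$, write $\deg$ for degrees in $B_1$, and let $N$ be a positive common multiple of these degrees. Define an oriented multigraph $F$ on $V_2$ as follows. For each $v \in V_1$ and each ordered pair $(e,e')$ of edges joining $v$ to distinct vertices $u$ and $u'$, put $N/\deg(v)$ edges from $u$ to $u'$. If $S$ is a nonempty proper subset of $V_2$ and $v$ sends $n_v$ edges to $S$, then
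\[
d_F(S)=\sum_{v \in V_1}\frac{2Nn_v(\deg(v)-n_v)}{\deg(v)} \geq N\sum_{v \in V_1}\min\{n_v,\deg(v)-n_v\} \geq 6m^2N,
\]
because the last sum is the size of a cut of $B_1$. As $m$ divides $|E(B_1)|$, Theorem~\ref{T:modular} with $q=2Nm(m-1)$ gives $g:E(F) \rightarrow \{0,1\}$ and $p:V_2 \rightarrow \Z$ such that $\partial g(u)=2N(m-1)\deg(u)-qp(u)$. Set $p(v)=\deg(v)/m$ for $v \in V_1$.

For $e \in E(B_1)$, let $f(e)$ be the sum of $g$ over the edges of $F$ arising from pairs $(e,e')$ minus its sum over those arising from pairs $(e',e)$. Then $|f(e)| \leq N$, and so $\xi(e)=\frac1m+\frac{f(e)}{2mN}$ lies between $\frac{1}{2m}$ and $\frac{3}{2m}$. The sum of $f$ over the edges at $v$ is $0$ if $v \in V_1$ and $\partial g(v)$ if $v \in V_2$. In both cases the sum of $\xi$ over these edges is $\deg(v)-(m-1)p(v)$. Hence this integer and $p(v)$ are both at least $\deg(v)/(2m)$. By the integrality of flows, $B_1$ has a spanning subgraph $Y$ with degrees $\deg(v)-(m-1)p(v)$. By K\H{o}nig's theorem, the rest of $B_1$ decomposes into $m-1$ subgraphs with degrees $p(v)$.

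Let $X_1$ and $X_2$ be the parts of $T$, with $y \in X_2$. Associate $Y$ with $xy$, and the other $m-1$ subgraphs with the other edges of $T$. In the subgraph associated with $st$, where $s \in X_1$, give the label $(s,t)$ to each end in $V_1$. This labelling of $B_1$ is balanced because $\deg_Y=p$ on $V_1$ and $y$ is a leaf. Its central function is at least $D/(2m)$ on $V_1 \times X_1$ and $V_2 \times X_2$. Treating $B_2$ in the same way, with $V_1$ and $V_2$ interchanged, completes the proof.
\end{proof}

A multiset of arcs is \emph{$k$-nearly balanced} if it consists of a balanced multiset and at most $k$ further arcs, which we call \emph{loose}. Suppose each vertex $v$ of a multigraph $H$ is given a multiset $R_v$ of arcs. A labelling of $H$ \emph{completes} these multisets if, for each $v$, the labels at $v$ together with $R_v$ form a rich multiset.

\begin{lemma}\label{L:absorb}
Let $k \geq 2m^2$ and let $H$ be a $300m^2$-edge-connected multigraph with minimum degree at least $10^3km^2$. If the multisets $R_v$ are $k$-nearly balanced and $|E(H)|+\sum_{v}\omega(R_v) \equiv 0$, then some labelling of $H$ completes them.
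\end{lemma}

\begin{proof}
Let $D=16km^2$. For each vertex $v$ with at least $20D$ loops, move one end of each loop to a new vertex $v'$, and let $R_{v'}$ be empty. It suffices to label the new multigraph, so we may assume that each vertex meets at least $20D$ edges that are not loops. A spanning bipartite subgraph $B$ with the most edges contains at least half of every cut. So $B$ is $150m^2$-edge-connected and has minimum degree at least $10D$.

Apply Lemma~\ref{L:trees} to $B$ with $r=2$ to obtain $36m^2$ spanning trees. The other edges of $B$ form a multigraph with minimum degree at least $\frac12(10D-1)-72m^2 \geq 4D$, which we split into four with minimum degree at least $D$. Thus $B$ has edge-disjoint $6m^2$-edge-connected spanning subgraphs $Q_1,\ldots,Q_6$ such that $Q_1$, $Q_2$, $Q_4$ and $Q_5$ have minimum degree at least $D$.

From the edges of $H$ outside $B$, remove pseudo-copies of $T$ for as long as possible, giving each its natural balanced labelling. What remains has no subgraph of minimum degree at least $2m$, since we could find a pseudo-copy in such a subgraph greedily. So it has an orientation with out-degrees less than $2m$. Label each of its edges with $(x,y)$ at the tail and $(y,x)$ at the head, and regard the labels at the tails as loose. Now each vertex has at most $k+2m$ loose arcs, and $|E(B)|$ plus the total weight of the loose arcs is congruent to $0$.

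Delete fewer than $m$ edges of $Q_3$ so that $Q_1 \cup Q_2 \cup Q_3$ has size divisible by $m$. By Lemma~\ref{L:bipartite}, this union decomposes into pseudo-copies so that, for all $s$ and $v$, at least $8km$ of them map $s$ to $v$. Say that such a pseudo-copy \emph{suits} each loose arc of the form $(s,t)$ at $v$. A pseudo-copy suits at most $(m+1)(k+2m) \leq 8km$ loose arcs. By Hall's theorem, we can match the loose arcs to distinct pseudo-copies that suit them.

For each loose arc $(s,t)$, take the part of its pseudo-copy that corresponds to the component of $T-st$ containing $s$, and give the $m-\omega(s,t)$ edges of this part their natural labels. After this the arcs at every vertex are balanced. The unlabelled edges of $B$ include $Q_4$, $Q_5$ and $Q_6$, and their number is divisible by $m$. We label them using Lemma~\ref{L:bipartite}, noting that $D/(2m) \geq 16m^3$.
\end{proof}

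The choice of the set $S$ in the next proof is taken from \cite{KTforests}. Because the degrees are even, we can pass labels through $S$ without changing the congruence that $S$ must satisfy.

\begin{lemma}\label{L:even}
Let $k \geq m^2$ and let $G$ be a multigraph whose degrees are even and at least $10^6km^2$. There is a function $\gamma:V(G) \rightarrow \Z$ with $\gamma(V(G))=|E(G)|$ that has the following property. If the multisets $R_v$ are $k$-nearly balanced and $\gamma(v)+\omega(R_v) \equiv 0$ for each $v$, then some labelling of $G$ completes them.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$, the empty multigraph being trivial. Let $S$ be a minimal nonempty subset of $V(G)$ with $d_G(S) \leq 600m^2$ (possibly $S=V(G)$). If $\{S_1,S_2\}$ is a partition of $S$, the number of edges between $S_1$ and $S_2$ is $\frac12(d_G(S_1)+d_G(S_2)-d_G(S))>300m^2$. So $G[S]$ is $300m^2$-edge-connected.

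Since $d_G(S)$ is even, we can pair the edges leaving $S$. Form $G'$ by deleting $S$ and replacing each pair with an edge joining its two ends outside $S$. The remaining vertices keep their degrees. Define $\gamma$ outside $S$ by applying induction to $G'$, and extend it to $S$ in any way such that
\[
\gamma(S)=|E(G)|-|E(G')|=e_G(S)+\tfrac12d_G(S).
\]

Given the multisets $R_v$, take a labelling of $G'$ that completes those outside $S$. Transfer it to the edges of $G$ that are not inside $S$, keeping the label of every end outside $S$. The two ends in $S$ of each pair receive opposite arcs, whose total weight is congruent to $1$. Adding these arcs to the multisets $R_v$ for $v \in S$ gives $(k+600m^2)$-nearly balanced multisets whose total weight is congruent to $-\gamma(S)+\frac12d_G(S)=-e_G(S)$. The minimum degree of $G[S]$ is at least $10^6km^2-600m^2 \geq 10^3(k+600m^2)m^2$, so Lemma~\ref{L:absorb} finishes the labelling.
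\end{proof}

\section{Minimal roundings}\label{S:rounding}

The goal of this section is Theorem~\ref{T:flows}, a version of Theorem~\ref{T:modular} in which edges carry multiples of different integers and the connectivity can be as small as $O(\log m)$.

Let $H$ be a connected loopless multigraph with at least two vertices, and let $W_H$ be the space of real functions on $V(H)$ with sum $0$. For $f \in W_H$, let $\|f\|_H$ be the maximum of $|f(S)|/d_H(S)$ over nonempty proper subsets $S$ of $V(H)$. This is a norm. The Laplacian $L_H$ is positive definite on $W_H$, and we write $L_H^{-1}$ for its inverse there. With $\chi_{uv}=\mathbf{1}_u-\mathbf{1}_v$, the \emph{effective resistance} between $u$ and $v$ is $\langle\chi_{uv},L_H^{-1}\chi_{uv}\rangle$. See \cite{LP} for background.

\begin{lemma}\label{L:rounding}
Suppose all effective resistances in $H$ are at most $2\eta$. For each $f \in W_H$, there is an integer-valued $p \in W_H$ with $\|p-f\|_H \leq \eta$.
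\end{lemma}

\begin{proof}
Choose an integer-valued $p \in W_H$ that is \emph{minimal}, in the sense that it minimises $\langle p-f,L_H^{-1}(p-f)\rangle$. Let $\phi=L_H^{-1}(p-f)$. Replacing $p$ with $p-\chi_{uv}$ increases the minimised quantity by at most $2\eta-2(\phi(u)-\phi(v))$. Hence $\phi(u)-\phi(v) \leq \eta$ for all $u$ and $v$. The result follows because $(p-f)(S)$ is the sum of $\phi(u)-\phi(v)$ over the edges $uv$ with $u \in S$ and $v \notin S$.
\end{proof}

When $H=K_n$, we can take $\eta=1/n$ and this is the argument of \cite[Lemmas~14 and 16(i)]{DH}. A bound of the same kind in terms of tree packings is given in \cite{Jafari}. We work with resistances because they also allow us to split $H$ into parts that each contain a fair share of every cut. First we must find a subgraph in which they are small. A stronger result of this type is due to Alev, Anari, Lau and Oveis Gharan \cite{AALO}, and the proof below uses a standard link between isoperimetry and resistance (see \cite[Chapter~6]{LP}).

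\begin{lemma}\label{L:core}
Let $K>0$. Every loopless multigraph with minimum degree at least $2K$ has a connected induced subgraph $H$, with at least two vertices, in which all effective resistances are at most $500/K$.
\end{lemma}

\begin{proof}
Let $H$ be a smallest induced subgraph that has $n \geq 2$ vertices and at least $K(n-n^{3/4})$ edges. One exists because the whole multigraph qualifies. Each nonempty proper subset $S$ of $V(H)$ has $e_H(S) \leq K(|S|-|S|^{3/4})$. So, if $|S|=r \leq n/2$, then
\begin{equation}\label{E:iso}
d_H(S) \geq K\left(r^{3/4}+(n-r)^{3/4}-n^{3/4}\right) \geq \tfrac14Kr^{3/4}.
\end{equation}
In particular $H$ is connected. For distinct vertices $u$ and $v$, let $\phi=L_H^{-1}\chi_{uv}$ and let $\mu$ be a median value of $\phi$. The effective resistance is $\phi(u)-\phi(v)$, and $\phi$ is largest at $u$ and smallest at $v$. By symmetry it suffices to show that $\phi(u)-\mu \leq 250/K$.

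Let $\theta_0=\phi(u)$ and $S_i=\{z \in V(H):\phi(z) \geq \theta_i\}$. As long as $\theta_i>\mu$, let $\theta_{i+1}=\theta_i-2/d_H(S_i)$. For such $i$ we have $u \in S_i$, $v \notin S_i$ and $|S_i| \leq n/2$. The drops in $\phi$ along the edges leaving $S_i$ are positive and sum to $1$. So at least half of these edges have both ends in $S_{i+1}$. Let $n_i=1+e_H(S_i)/K$, and note that $n_i \leq |S_i|$. By \eqref{E:iso},
\[
n_{i+1} \geq n_i+\tfrac18n_i^{3/4} \qquad\text{and}\qquad \theta_i-\theta_{i+1} \leq \tfrac{8}{K}n_i^{-3/4}.
\]
Thus the process stops and, for each integer $h \geq 0$, at most $9\cdot2^{h/4}$ steps have $2^h \leq n_i<2^{h+1}$. It follows that $\phi(u)-\mu \leq \frac{72}{K}\sum_{h \geq 0}2^{-h/2}<250/K$.
\end{proof}

To split $H$ we use a refinement, due to Kyng, Luh and Song, of the theorem of Marcus, Spielman and Srivastava \cite{MSS}. The use of such results to split graphs with small effective resistances is well known (see \cite{HO}, for example). For matrices, $\|\cdot\|$ is the operator norm.

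\begin{theorem}[\cite{KLS}]\label{T:KLS}
For any real vectors $z_1,\ldots,z_n$, there are signs $\sigma_1,\ldots,\sigma_n \in \{-1,1\}$ such that $\|\sum_i\sigma_iz_iz_i^{\mathsf T}\| \leq 4\|\sum_i(z_iz_i^{\mathsf T})^2\|^{1/2}$.
\end{theorem}

\begin{lemma}\label{L:split}
Let $J$ be a power of $2$, let $\epsilon=1/(2500J)$, and let $(z_e)_{e \in E}$ be real vectors of squared length at most $2\epsilon$. For $E' \subseteq E$ let $X(E')=\sum_{e \in E'}z_ez_e^{\mathsf T}$. If $\|X(E)\| \leq 2$, then $E$ can be partitioned into sets $E_1,\ldots,E_J$ such that $\|JX(E_i)-X(E)\| \leq \frac12$ for each $i$.
\end{lemma}

\begin{proof}
Starting from $E$, repeatedly split every part in two according to the signs given by Theorem~\ref{T:KLS}. We claim that, after $h \leq \log J$ rounds, each part $E'$ satisfies
\[
\|2^hX(E')-X(E)\| \leq 10\sqrt{\epsilon}\sum_{i<h}2^{i/2}.
\]
The right side is less than $10\sqrt{\epsilon J}/(\sqrt2-1)<\frac12$, so the claim suffices. If it holds for $E'$, then $\|X(E')\| \leq 3\cdot2^{-h}$ and hence $\|\sum_{e \in E'}(z_ez_e^{\mathsf T})^2\| \leq 6\epsilon2^{-h}$. So each of the two parts $E''$ of $E'$ satisfies $\|2^{h+1}X(E'')-2^hX(E')\| \leq 4\sqrt{6\epsilon2^h} \leq 10\sqrt{\epsilon2^h}$, and the claim follows by induction.
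\end{proof}

Given pairs $(a_1,w_1),\ldots,(a_j,w_j)$ of positive integers, let $M_i=a_1w_1+\cdots+a_iw_i$. We call the sequence \emph{gapless} if $a_1=1$, $a_i \leq M_{i-1}$ for each $i \geq 2$, and $M_j \geq m$. Let $C_0=5\cdot10^6$.

\begin{theorem}\label{T:flows}
Let $(a_1,w_1),\ldots,(a_j,w_j)$ be gapless, let $F$ be an oriented loopless $C_0j$-edge-connected multigraph, and let $\mathcal{P}$ be a family of disjoint subsets of $E(F)$, each of size at least $C_0j$. There are disjoint subsets $E_1,\ldots,E_j$ of $E(F)$ such that
\begin{itemize}
\item[\textup{(i)}] $|E_i \cap P| \leq 2|P|/j$ for each $i$ and each $P \in \mathcal{P}$,
\item[\textup{(ii)}] for every $\beta:V(F) \rightarrow \Z$ with $\beta(V(F)) \equiv 0$, there are functions $g_i:E_i \rightarrow \{0,\ldots,w_i\}$ such that $\sum_{i=1}^ja_i\partial g_i(v) \equiv \beta(v)$ for each vertex $v$.
\end{itemize}
\end{theorem}

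\begin{proof}
Let $J$ be the power of $2$ with $j \leq J<2j$, let $\epsilon=1/(2500J)$, and let $\eta=\epsilon/2$. Note that $C_0j \geq 1000/\epsilon$. Let $F_1=F$. While $F_h$ has more than one vertex, apply Lemma~\ref{L:core} to find an induced subgraph $H_h$ of $F_h$ with effective resistances at most $\epsilon$. Form $F_{h+1}$ by deleting the edges of $H_h$ and identifying its vertices. Each $F_h$ is loopless and $C_0j$-edge-connected, so this continues until one vertex is left. We call the multigraphs $H_h$ \emph{cores}. Their edge sets partition $E(F)$.

We first choose the sets $E_i$. Consider the orthogonal direct sum of the spaces $W_H$, one for each core $H$, and the space $\mathbb{R}^{\mathcal{P}}$. For an edge $e=uv$ of a core $H$, let $z_e$ have component $L_H^{-1/2}\chi_{uv}$ in $W_H$, coordinate $|P|^{-1/2}$ at $P$ if $e \in P \in \mathcal{P}$, and all other components zero. Its squared length is at most $2\epsilon$. The diagonal block of $X(E(F))$ on the sum of the spaces $W_H$ is the identity, and so is its diagonal block on $\mathbb{R}^{\mathcal{P}}$. As $X(E(F))$ is positive semidefinite, its norm is at most $2$. Take $E_1,\ldots,E_J$ as in Lemma~\ref{L:split}, and discard all but the first $j$ of these sets. The diagonal entry at $P$ shows that $J|E_i \cap P|/|P| \leq \frac32$, which gives (i). Let $H^i$ be the spanning subgraph of a core $H$ formed by its edges in $E_i$. The block on $W_H$ shows that $JL_{H^i}-\frac12L_H$ is positive semidefinite. Evaluating this form at the indicator function of a set $S$ gives
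\begin{equation}\label{E:share}
d_{H^i}(S) \geq d_H(S)/(2J) \qquad\text{for each } S \subseteq V(H).
\end{equation}

It suffices to prove (ii) with a single core $H$ in place of $F$. For suppose this is done, and that we can solve the congruences in $F_{h+1}$. Given $\beta$ on $F_h$, sum it over $V(H_h)$ and solve the resulting congruences in $F_{h+1}$. In $F_h$ the congruences then hold outside $V(H_h)$, and the errors on $V(H_h)$ have sum congruent to $0$. So we can correct them using the edges of $H_h$.

Let $H$ be a core. Changing one value of $\beta$ by a multiple of $m$, we may assume $\beta \in W_H$. Let $o_i=\frac12w_i\partial\mathbf{1}$, computed in $H^i$, and let $f=\beta-\sum_ia_io_i$. Applying Lemma~\ref{L:rounding} to $f/m$ gives an integer-valued $p_0 \in W_H$ such that $f_j=f-mp_0$ satisfies $\|f_j\|_H \leq m\eta \leq M_j\eta$.

For $i=j,j-1,\ldots,2$ in turn, suppose we have $f_i \in W_H$ with $\|f_i\|_H \leq M_i\eta$. Let $\theta=(w_i+1)/M_i$, and note that $a_i\theta \leq 1$ because $a_i \leq M_{i-1}$. By Lemma~\ref{L:rounding}, there is an integer-valued $p_i \in W_H$ with $\|p_i-o_i-\theta f_i\|_H \leq \eta$. Let $f_{i-1}=f_i-a_i(p_i-o_i)$. Then
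\[
\|p_i-o_i\|_H \leq (w_i+2)\eta \qquad\text{and}\qquad \|f_{i-1}\|_H \leq (1-a_i\theta)M_i\eta+a_i\eta=M_{i-1}\eta.
\]
Finally let $p_1=f_1+o_1$. As $a_1=1$, we have $\|p_1-o_1\|_H \leq w_1\eta$ and $p_1=\beta-mp_0-\sum_{i \geq 2}a_ip_i$. So $p_1$ is integer-valued and $\sum_{i=1}^ja_ip_i \equiv \beta$. For each $i$ and each $S \subseteq V(H)$, it follows from \eqref{E:share} that
\[
|p_i(S)-o_i(S)| \leq 3w_i\eta\,d_H(S) \leq 6J\eta\,w_id_{H^i}(S) \leq \tfrac12w_id_{H^i}(S).
\]
By Lemma~\ref{L:realisation}, there is a function $g_i:E(H^i) \rightarrow \{0,\ldots,w_i\}$ with $\partial g_i=p_i$, as required.
\end{proof}

\section{Realising prescribed weights}\label{S:realising}

In this section we turn the flows of Theorem~\ref{T:flows} into labels and so prove Theorem~\ref{T:main}. Let $T$ have $\ell$ leaves and maximum degree $\Delta$, so that $2 \leq \Delta \leq \ell \leq m$. We first find a short gapless sequence in $T$.

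Let $t_0t_1\ldots t_b$ be a longest path in $T$ whose internal vertices all have degree $2$. Suppressing the vertices of degree $2$ in $T$ leaves at most $2\ell-3$ edges, so $b \geq m/(2\ell)$. Choose any root for $T$. We will use two kinds of \emph{type}, each with an associated pair $(a,w)$. A \emph{path type}, which is available only when $b \geq 3$, has pair $(1,b-2)$. An \emph{arc type} is an arc $(s,t)$ with $t$ a child of $s$, and has pair $(\omega(s,t),1)$. For a vertex $s$ with at least one child, the \emph{block} at $s$ consists of one arc type $(s,t)$ for each child $t$ of $s$.

\begin{lemma}\label{L:types}
There is a sequence of $j \leq 6\Delta\log(2\ell/\Delta)$ types, made up of path types and whole blocks, whose pairs form a gapless sequence.
\end{lemma}

\begin{proof}
Begin with $\Delta$ path types if $b \geq 3$, and with the empty sequence otherwise. Let $M$ denote the current value of $\sum a_iw_i$. While $M<m$, choose a lowest vertex $s$ that has more than $\max\{M,1\}$ descendants, counting itself, and append the block at $s$. The new values $a_i$ are each at most $\max\{M,1\}$, and their sum is at least $\max\{M,1\}$. So each block at least doubles $M$, and the final sequence is gapless.

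We claim that $M \geq \Delta m/(6\ell)$ at some stage when there are at most $2\Delta$ types. If $b \geq 3$, this holds at the start because $b-2 \geq b/3$. If $b \leq 2$, then $m \leq 4\ell$ and it is enough to reach $M \geq \Delta$. This happens with at most $2\Delta$ types, because each type adds at least $1$ to $M$ and each block has at most $\Delta$ types. After this stage at most $\lceil\log(6\ell/\Delta)\rceil$ blocks are appended. So $j \leq \Delta(\log(2\ell/\Delta)+5) \leq 6\Delta\log(2\ell/\Delta)$.
\end{proof}

A vertex of high degree may meet many of the edges that carry the flow, and its labels must stay nearly balanced. We arrange this by sending flow through it along paths of length two, a device used for paths in \cite{BHLT}. A \emph{connection} in an oriented graph is either a single edge, or a path with two edges that are both directed away from its middle vertex.

\begin{lemma}\label{L:connections}
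Let $k \geq 2$ and let $A$ be an oriented $k$-edge-connected graph with at least two vertices. The edges of $A$ can be partitioned into connections so that each vertex is the tail of at most $k+1$ single-edge connections, and so that replacing each connection with an edge joining its ends gives a $k$-edge-connected multigraph on $V(A)$.
\end{lemma}

\begin{proof}
For each vertex $v$, move the tails of the edges leaving $v$ to a new vertex $v'$. Add $k$ or $k+1$ edges $vv'$ so that $v'$ has even degree. The result is $k$-edge-connected. Lov\'asz's splitting theorem \cite[Problem~6.53]{Lovasz} states that, in a $k$-edge-connected multigraph with $k \geq 2$, the edges at a vertex of even degree can be paired so that deleting the vertex and replacing each pair with an edge preserves $k$-edge-connectivity. Apply this to each $v'$ in turn. The vertices $v'$ are pairwise nonadjacent, so each pair consists of two edges of $A$ leaving $v$, or one such edge and an edge $vv'$, or two edges $vv'$. Pairs of the first two kinds give the connections, and those of the third kind give loops, which we discard.
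\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:main}}}]
In view of Lemma~\ref{L:tightness}, only the first statement remains. Take the $j$ types given by Lemma~\ref{L:types}, with pairs $(a_i,w_i)$, and let $k=C_0j$. Note that $j \leq 12m$. Let $G$ be a graph with vertex set $V$ that satisfies the hypotheses. For a large enough constant $C$, it is $8(k+1)$-edge-connected.

Apply Lemma~\ref{L:trees} with $r=4$ to obtain $U$ and $k+1$ spanning trees with union $A$. The in-degrees in $U$ are at most $4(k+1)$. Set aside one of the trees, $A_1$, and apply Lemma~\ref{L:connections} to the union of the others. Let $F$ be the resulting loopless multigraph, whose edges are the connections, and orient $F$ arbitrarily. Let $P_v$ be the set of two-edge connections with middle vertex $v$, so that $|P_v| \leq \frac12\deg^+_A(v)$. Call $v$ \emph{busy} if $|P_v| \geq k$. Apply Theorem~\ref{T:flows} to $F$, taking $\mathcal{P}$ to consist of the sets $P_v$ with $v$ busy, and give the $i$th type to the connections in $E_i$. We now label three sets of edges.\smallskip

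\noindent\textbf{Step 1.} Consider a connection in $E_i$ that is directed from $u$ to $u'$ in $F$. We label it according to a \emph{state} $g \in \{0,\ldots,w_i\}$, to be chosen later.

Suppose it has a path type. Label its first edge with $(t_g,t_{g+1})$ at $u$ and, if it has a second edge, label that with $(t_{g+1},t_{g+2})$ at the middle vertex. The middle vertex receives $(t_{g+1},t_g)$ and $(t_{g+1},t_{g+2})$, which form a balanced multiset because $t_{g+1}$ has degree $2$.

Suppose it has arc type $(s,t)$. If it is a single edge, its label at $u$ is $(x,y)$ in state $0$ and $(t,s)$ in state $1$. If it has two edges, its labels at $u$ and $u'$ are $(x,y)$ and $(t,s)$ respectively in state $0$, and these are interchanged in state $1$. In both states the middle vertex receives $(y,x)$ and $(s,t)$.

We have $\omega(t_h,t_{h+1})=\omega(t_0,t_1)-h$ for $0 \leq h<b$. For an arc type, $\omega(x,y)=1$ and $\omega(t,s) \equiv 1-a_i$. So in every case, modulo $m$, changing from state $0$ to state $g$ decreases the weight at $u$ by $a_ig$, increases the weight at $u'$ by $a_ig$, and leaves the weight at any middle vertex unchanged.\smallskip

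\noindent\textbf{Step 2.} Let $v$ be busy and let $n_v=\lfloor2|P_v|/j\rfloor$. By Theorem~\ref{T:flows}(i), at most $n_v$ connections in $P_v$ have the $i$th type, for each $i$. Consider a block of $r$ types at a vertex $s$, so that $\deg_T(s) \leq 2r$. The connections in $P_v$ with these types give $v$ some arcs $(y,x)$ and at most $n_v$ copies of each arc $(s,t)$. We label further edges at $v$ so as to bring the number of these copies up to exactly $n_v$ for every neighbour $t$ of $s$. Over all blocks this needs at most $2jn_v \leq 4|P_v| \leq 2\deg^+_A(v)$ edges. We take them from the edges of $U$ that leave $v$ and are not in $A$. There are enough of these, because $\deg^+_U(v) \geq 2k \geq 9$ implies $\deg^+_U(v) \geq 3\lceil\deg^+_U(v)/4\rceil \geq 3\deg^+_A(v)$. The labels at $v$ on these edges and on the connections in $P_v$ are now balanced, whatever the states.\smallskip

\noindent\textbf{Step 3.} The spanning tree $A_1$ is still unlabelled. So it has a set of edges whose removal from the unlabelled graph leaves a graph $G_0$ with all degrees even. Label each edge in this set with $(y,x)$ at its tail and $(x,y)$ at its head.\smallskip

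The graph $G_0$ does not depend on the states. At most $4(k+1)$ labelled edges enter a vertex $v$ in $U$, and at most $3\deg^+_A(v)$ leave it. Hence $\deg_{G_0}(v) \geq \frac14\deg_G(v)-4k-7$.

Let $R_v$ be the multiset of labels at $v$. Regard as loose the labels at the heads of edges of $U$, those at the tails of single-edge connections and, if $v$ is not busy, those on connections in $P_v$. There are at most $4(k+1)+(k+1)+2k \leq 8k$ of these, and the other labels at $v$ are balanced. So, for any choice of states, $R_v$ is $k'$-nearly balanced where $k'=48C_0m^2 \geq 8k$. For a large enough constant $C$, the minimum degree of $G_0$ is at least $10^6k'm^2$. Let $\gamma$ be the function given by Lemma~\ref{L:even} for $G_0$ and $k'$.

Let $\beta(v)$ be the value of $\gamma(v)+\omega(R_v)$ when all states are $0$. By \eqref{E:weights}, each labelled edge contributes $1$ modulo $m$ to the total weight, so $\beta(V) \equiv |E(G)| \equiv 0$. Take the functions $g_i$ given by Theorem~\ref{T:flows}(ii), and put each connection $e \in E_i$ in state $g_i(e)$. Then, for each $v \in V$,
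\[
\gamma(v)+\omega(R_v) \equiv \beta(v)-\sum_{i=1}^ja_i\partial g_i(v) \equiv 0.
\]
By Lemma~\ref{L:even}, we can label $G_0$ so that the labelling of $G$ is rich at every vertex. Lemma~\ref{L:repair} now gives a $T$-decomposition of $G$.
\end{proof}

\section{Conclusion}\label{S:conclusion}

Theorem~\ref{T:main} gives the order of the largest value of $\lambda(T)$ for any bounds on the maximum degree and the number of leaves. It does not determine $\lambda(T)$ for each individual tree. The graphs in the proof of Lemma~\ref{L:tightness} give a lower bound for every $T$ that depends only on the weights of its arcs and the degrees of their ends. It would be interesting to know whether this bound is always correct up to a constant factor.

A related question concerns Theorem~\ref{T:flows}. Suppose $R$ is any set of integers such that every residue modulo $m$ is a sum of exactly $r$ elements of $R$, with repetition allowed. Does edge-connectivity $O(r)$ guarantee a function $g$ with values in $R$ and with $\partial g$ prescribed modulo $m$, subject only to the prescribed values having sum congruent to $0$?

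\end{document}
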